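\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.8cm,bottom=3.2cm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{\textsc{Claim}}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\DX}{\bigtriangleup(X)}
\newcommand{\succi}{\succsim_{\mathbf{c}}}
\newcommand{\cci}{\sim_{\mathbf{c}}}
\newcommand{\strict}{\succ_{\mathbf{c}}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{\textbf{A short proof of the distance-based representation of lottery complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

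\begin{abstract}
Principi (2026) showed that seven axioms characterize the rankings of lotteries that are represented by the expected distance from a best sure outcome, for some continuous metric. We give a short and elementary proof of this theorem, under the same hypotheses. The ranking is calibrated directly on one segment of lotteries, and the index is then computed by averaging binary lotteries of equal complexity. The representation, the triangle inequality, and the converse all follow from a single identity. No utility representation theorem, quasiconcavity lemma, or auxiliary system of axioms is needed.
\end{abstract}

\section{Introduction}

People often shy away from lotteries that they find hard to evaluate \citep{HW,Puri}. To model this behavior one needs a measure of complexity, together with conditions on observable judgments that single it out. \citet{Principi} provides both. Given a metric $\dd$ on the set $X$ of outcomes, he assigns to a lottery $p$ the number
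\[
C_\dd(p)=\min_{x\in X}\int \dd(x,y)\,\mathrm{d}p(y).
\]
His main theorem states that a ranking of lotteries has this form exactly when it obeys seven axioms. None of the axioms mentions a metric.

How does the metric emerge from them? The original proof answers in three layers. It first characterizes the functions $C_\dd$ by six cardinal properties. It then reduces a second list of eight cardinal properties to the first. Finally, it takes a Debreu utility for the ranking, proves that this utility is quasiconcave, and quasiconvex on suitable subsets, and transforms it so that it satisfies the second list.

This paper goes from the ranking to the formula directly. The guiding observation is that \textit{it is enough to mix equally complex lotteries}. For these, the axioms already say what is needed: if they are best summarized by the same outcome, then mixing them leaves complexity unchanged. Now, a finitely supported lottery that puts enough mass on an outcome $x$ is an average of binary lotteries that are equally complex and are all best summarized by $x$. Once complexity is measured in the right units, this one decomposition yields
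\begin{equation}\label{eq:key}
C\left(\frac{p+\delta_x}{2}\right)=\frac12\int \dd(x,y)\,\mathrm{d}p(y)
\qquad\text{for all lotteries $p$ and outcomes $x$.}
\end{equation}
Minimizing \eqref{eq:key} over $x$ gives the representation, and the representation applied to a 50-50 lottery gives the triangle inequality. For the converse, the triangle inequality gives back \eqref{eq:key}, from which the axioms are read off. The complete proof takes about two pages.

\subsection{Related Literature}

The closest work is \citet{Principi}, whose proof is the only earlier one we know. The model, the axioms, and both results stated below are his. So are several ingredients of our argument: calibrating on a segment that starts from a most complex lottery, the iteration showing that complexity increases strictly along it, and the definition of $\dd$ through 50-50 lotteries. Identity \eqref{eq:key} also occurs in his appendix, as a property of $C_\dd$ and, for finitely supported lotteries, inside the proof of his Claim~3.

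Our contribution is a route to \eqref{eq:key} that makes the rest of that proof unnecessary. We do not use the theorem of \citet{Debreu}, the quasiconcavity lemma of \citet[Lemma 56]{CMMM}, its quasiconvex counterpart, or either list of cardinal properties. We also skip the proof that the index is affine on all lotteries sharing a best summary, the separate derivation of the triangle inequality, and the passage to convergent subsequences of minimizers.

Two of the underlying ideas are classical. Assigning numbers by indifference with the points of a segment is the usual first step in expected utility theory \citep{HM}. Rescaling points to a common level before averaging them is the standard proof that a positive quasiconcave function, homogeneous of degree one, is concave; see \citet{Berge}, and \citet{Hjertstrand} for extensions. Principi applies this device to pairs of lotteries. In the same spirit, \citet{Burghart} decomposes the independence axiom into betweenness and homotheticity. None of these results is invoked below.

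Other axiomatic treatments of complexity under risk include \citet{Puri}, who studies support size, and \citet{DM}, who study costs that depend on the probability tree. They take preferences as primitive, whereas the primitive here is a ranking by complexity.

\section{Ranking lotteries by complexity}

Throughout, $X$ is a compact metric space with at least two points. The set $\DX$ of lotteries consists of the Borel probability measures on $X$ and carries the topology of weak convergence. A lottery is \textit{degenerate} if it is a point mass $\delta_x$. We use two textbook facts: $\DX$ is compact, and the finitely supported lotteries are dense in it \citep[Theorems 15.10 and 15.11]{AB}. The 50-50 lottery on $x$ and $y$ is written
\[
b_{xy}=\frac{\delta_x+\delta_y}{2}.
\]

\begin{definition}
Let $\dd$ be a metric on $X$ that is continuous on $X\times X$ for the given topology. Its \textit{best-approximation complexity index} is
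\[
C_\dd(p)=\min_{x\in X}L_x(p),
\qquad\text{where}\qquad
L_x(p)=\int \dd(x,y)\,\mathrm{d}p(y).
\]
\end{definition}

\subsection{Axiomatic characterization and uniqueness}

Let $\succi$ be a binary relation on $\DX$, read as ``is at least as complex as,'' with symmetric part $\cci$ and asymmetric part $\strict$. A function $C$ \textit{represents} $\succi$ if $p\succi q$ is equivalent to $C(p)\geq C(q)$. The \textit{best proxies} of a lottery $p$ are the elements of
\[
A(p)=\left\{x\in X:\ \frac{p+\delta_z}{2}\succi\frac{p+\delta_x}{2}\ \text{ for all } z\in X\right\}.
\]
We list Principi's axioms in his order. Each is required for all $p,q\in\DX$, $x,y,z\in X$, and $\alpha\in[0,1]$. The first three concern the ranking as a whole.

\begin{axiom}\label{a1}
The relation $\succi$ is complete and transitive, and the sets $\{r:r\succi p\}$ and $\{r:p\succi r\}$ are closed.
\end{axiom}

\begin{axiom}\label{a2}
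$p\succi\delta_x$, and the comparison is strict when $p$ is nondegenerate.
\end{axiom}

\begin{axiom}\label{a3}
If $p\cci q$, then $\alpha p+(1-\alpha)q\succi p$.
\end{axiom}

\noindent The next three describe mixtures in terms of best proxies.

\begin{axiom}\label{a4}
If $x\in A(p)\cap A(q)$, then $x\in A(\alpha p+(1-\alpha)q)$.
\end{axiom}

\begin{axiom}\label{a5}
If $x\in A(p)\cap A(q)$ and $p\succi q$, then $p\succi\alpha p+(1-\alpha)q$.
\end{axiom}

\begin{axiom}\label{a6}
If $x\in A(p)$, $y\in A(q)$, and $p\cci q$, then
\[
\alpha p+(1-\alpha)\delta_x\cci\alpha q+(1-\alpha)\delta_y.
\]
\end{axiom}

\noindent The last one says that no outcome simplifies a 50-50 lottery more than its own outcomes do.

\begin{axiom}\label{a7}
$\alpha b_{xy}+(1-\alpha)\delta_z\succi\alpha b_{xy}+(1-\alpha)\delta_y$.
\end{axiom}

\begin{theorem}[\citealp{Principi}, Theorem 1]\label{thm}
For a binary relation $\succi$ on $\DX$, the following are equivalent:
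\begin{enumerate}
\item Axioms \ref{a1}--\ref{a7} hold.
\item There is a continuous metric $\dd$ on $X$ such that $C_\dd$ represents $\succi$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix \ref{app:thm}. It first builds a representation $C$ that is multiplied by $\alpha$ whenever $p$ is replaced by $\alpha p+(1-\alpha)\delta_x$ with $x\in A(p)$. It then computes $C$ by the averaging argument that the next example illustrates.

\begin{example}
Suppose that $C(b_{xy})=\frac12$ and $C(b_{xz})=\frac32$, so that the revealed distances are $\dd(x,y)=1$ and $\dd(x,z)=3$. The lottery $\frac13b_{xz}+\frac23\delta_x$ has complexity $\frac12$, the same as $b_{xy}$, and $x$ is a best proxy of both. Therefore their mixture
\[
q=\tfrac14\,b_{xy}+\tfrac34\left(\tfrac13b_{xz}+\tfrac23\delta_x\right)
=\tfrac34\delta_x+\tfrac18\delta_y+\tfrac18\delta_z
\]
also has complexity $\frac12$. This is the expected distance of $q$ from $x$, namely $\frac18\cdot1+\frac18\cdot3$.
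\end{example}

The calibration that produces the metric also identifies it.

\begin{proposition}[\citealp{Principi}, Proposition 1]\label{prop}
The indices of two continuous metrics represent the same ranking if and only if the metrics are positive multiples of each other.
\end{proposition}

\section{Final remarks}

The proof shows which axiom does what. Axiom \ref{a6} fixes the scale. Axioms \ref{a3}--\ref{a5} allow equally complex lotteries with a common best proxy to be averaged. Axiom \ref{a7} supplies the binary lotteries that enter the average. In particular, sufficiency uses Axiom \ref{a3} only for lotteries that share a best proxy, and Axiom \ref{a7} only for $\alpha=\frac12$. Theorem \ref{thm} therefore remains true with both axioms restricted in this way. We have not examined whether any axiom can be dropped altogether.

\begin{thebibliography}{99}

\bibitem[Aliprantis and Border(2006)]{AB}
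C.~D. Aliprantis and K.~C. Border. \textit{Infinite Dimensional Analysis}. Springer, third edition, 2006.

\bibitem[Berge(1963)]{Berge}
C.~Berge. \textit{Topological Spaces}. Oliver and Boyd, 1963.

\bibitem[Burghart(2020)]{Burghart}
D.~R. Burghart. The two faces of independence: betweenness and homotheticity. \textit{Theory and Decision}, 88, 2020.

\bibitem[Cerreia-Vioglio et~al.(2011)]{CMMM}
S.~Cerreia-Vioglio, F.~Maccheroni, M.~Marinacci, and L.~Montrucchio. Uncertainty averse preferences. \textit{Journal of Economic Theory}, 146:1275--1330, 2011.

\bibitem[Debreu(1954)]{Debreu}
G.~Debreu. Representation of a preference ordering by a numerical function. In R.~M. Thrall, C.~H. Coombs, and R.~L. Davis, editors, \textit{Decision Processes}. Wiley, 1954.

\bibitem[Dong and Mononen(2026)]{DM}
X.~Dong and L.~Mononen. Decomposing the cost of complexity under risk. arXiv:2611.09381, 2026.

\bibitem[Herstein and Milnor(1953)]{HM}
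I.~N. Herstein and J.~Milnor. An axiomatic approach to measurable utility. \textit{Econometrica}, 21:291--297, 1953.

\bibitem[Hjertstrand(2023)]{Hjertstrand}
P.~Hjertstrand. On the curvature of homogeneous functions. \textit{Journal of Optimization Theory and Applications}, 198:215--223, 2023.

\bibitem[Huck and Weizs\"acker(1999)]{HW}
S.~Huck and G.~Weizs\"acker. Risk, complexity, and deviations from expected-value maximization: results of a lottery choice experiment. \textit{Journal of Economic Psychology}, 20:699--715, 1999.

\bibitem[Principi(2026)]{Principi}
G.~Principi. A distance-based theory of lottery complexity. arXiv:2608.14464, 2026.

\bibitem[Puri(2025)]{Puri}
I.~Puri. Simplicity and risk. \textit{Journal of Finance}, 80, 2025.

\end{thebibliography}

\section{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Theorem \ref{thm}}\label{app:thm}

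\noindent\textbf{Sufficiency.} Assume Axioms \ref{a1}--\ref{a7}. By Axiom \ref{a1}, upper contour sets are closed and nested, and so are lower contour sets. Every nonempty compact set of lotteries thus has a greatest and a least element. In particular, $\DX$ has a greatest element $p^*$, and every $A(p)$ is nonempty because $\{(p+\delta_x)/2:x\in X\}$ is compact. Also, Axiom \ref{a7} with $\alpha=\frac12$ says that both outcomes of a 50-50 lottery are best proxies. So $x\in A(b_{xy})$ for all $x,y$, and in particular $x\in A(\delta_x)$.

\begin{claim}\label{c1}
Some continuous $C:\DX\to[0,1]$ represents $\succi$, vanishes exactly on the degenerate lotteries, and satisfies
\begin{equation}\label{eq:hom}
C(\alpha p+(1-\alpha)\delta_x)=\alpha C(p)
\qquad\text{for all $p\in\DX$, $x\in A(p)$, $\alpha\in[0,1]$.}
\end{equation}
\end{claim}

\begin{proof}
Pick $x^*\in A(p^*)$ and set $r_t=tp^*+(1-t)\delta_{x^*}$ for $t\in[0,1]$. Since $X$ has at least two points, Axiom \ref{a2} makes $p^*$ nondegenerate, and hence so is $r_t$ for $t>0$. By Axiom \ref{a4}, $x^*\in A(r_t)$. As $\alpha r_t+(1-\alpha)\delta_{x^*}=r_{\alpha t}$, Axiom \ref{a6} gives
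\begin{equation}\label{eq:ray}
p\cci r_t\ \text{ and }\ x\in A(p)
\quad\Longrightarrow\quad
\alpha p+(1-\alpha)\delta_x\cci r_{\alpha t}.
\end{equation}

Let $t>0$ and $\alpha\in[0,1)$. Axioms \ref{a2} and \ref{a5}, applied to $r_t$ and $\delta_{x^*}$, give $r_t\succi r_{\alpha t}$. If $r_{\alpha t}\cci r_t$, then repeated use of \eqref{eq:ray} gives $r_{\alpha^kt}\cci r_t$ for all $k\geq1$. In the limit $\delta_{x^*}\cci r_t$, contrary to Axiom \ref{a2}. Hence $r_t\strict r_s$ whenever $t>s$.

For any lottery $p$, the closed sets $\{t:p\succi r_t\}$ and $\{t:r_t\succi p\}$ cover $[0,1]$ and contain $0$ and $1$, respectively. They must meet, so $p\cci r_t$ for exactly one $t$, which we call $C(p)$. Then $C$ represents $\succi$. It is continuous because $\{C\geq t\}$ and $\{C\leq t\}$ are the contour sets of $r_t$. Axiom \ref{a2} identifies its zeros, and \eqref{eq:hom} restates \eqref{eq:ray}.
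\end{proof}

Define
\[
\dd(x,y)=2C(b_{xy})
\qquad\text{and}\qquad
L_x(p)=\int\dd(x,y)\,\mathrm{d}p(y).
\]
By Claim \ref{c1}, $\dd$ is continuous, nonnegative, symmetric, and zero exactly on the diagonal.

\begin{claim}\label{c2}
For all $p\in\DX$ and $x\in X$, $\;C\big((p+\delta_x)/2\big)=\frac12L_x(p)$.
\end{claim}

\begin{proof}
Both sides are continuous in $p$ and vanish at $\delta_x$. We may therefore assume that $F=\supp(p)\setminus\{x\}$ is finite and nonempty. Put $m=(p+\delta_x)/2$. We must show that $C(m)=L_x(m)$. Since $m=\sum_yp(y)b_{xy}$, Axiom \ref{a4} gives $x\in A(m)$.

Let $q=\alpha m+(1-\alpha)\delta_x$ and $\varepsilon=L_x(q)=\alpha L_x(m)$, where $\alpha\in(0,1]$ is so small that $0<2\varepsilon\leq\dd(x,y)$ for every $y\in F$. For $y\in F$, set
\[
u_y=\frac{2\varepsilon}{\dd(x,y)}\,b_{xy}+\left(1-\frac{2\varepsilon}{\dd(x,y)}\right)\delta_x.
\]
By Axiom \ref{a4} and \eqref{eq:hom}, every $u_y$ belongs to
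\[
I=\{u\in\DX:\ x\in A(u)\text{ and }C(u)=\varepsilon\}.
\]
This set is convex: a mixture of two of its elements has best proxy $x$ by Axiom \ref{a4}, complexity at least $\varepsilon$ by Axiom \ref{a3}, and complexity at most $\varepsilon$ by Axiom \ref{a5}. Moreover,
\[
q=\sum_{y\in F}\frac{q(y)\,\dd(x,y)}{\varepsilon}\;u_y.
\]
Indeed, the weights sum to $L_x(q)/\varepsilon=1$, and both sides give mass $q(y)$ to each $y\in F$ and the remaining mass to $x$. Hence $q\in I$, and \eqref{eq:hom} yields $\alpha C(m)=C(q)=\varepsilon=\alpha L_x(m)$.
\end{proof}

Now take any $p$ and any $x\in A(p)$. By \eqref{eq:hom}, the definition of $A(p)$, and Claim \ref{c2},
\[
C(p)=2C\left(\frac{p+\delta_x}{2}\right)=\min_{z\in X}2C\left(\frac{p+\delta_z}{2}\right)=\min_{z\in X}L_z(p).
\]
For $p=b_{xy}$ with arbitrary $x,y$, this formula gives
\[
\dd(x,y)=2C(b_{xy})\leq2L_z(b_{xy})=\dd(x,z)+\dd(z,y)\qquad\text{for all }z\in X.
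\]
So $\dd$ is a continuous metric, and $C=C_\dd$ represents $\succi$.

\medskip
\noindent\textbf{Necessity.} Let $C_\dd$ represent $\succi$, where $\dd$ is a continuous metric. Each $L_x$ is affine and continuous, and the triangle inequality gives
\begin{equation}\label{eq:lip}
L_x(p)\leq L_z(p)+\dd(z,x).
\end{equation}
For every $\eta>0$, finitely many $\dd$-balls of radius $\eta$ cover $X$. By \eqref{eq:lip}, the minimum of $L_x$ over their centers is uniformly within $\eta$ of $C_\dd$. So $C_\dd$ is continuous, which gives Axiom \ref{a1}. Axiom \ref{a2} holds because $L_x(p)\geq0$, with equality exactly when $p=\delta_x$. Axiom \ref{a3} holds because a minimum of affine functions is concave.

Since \eqref{eq:lip} is an equality at $z=x$,
\[
C_\dd\left(\frac{p+\delta_x}{2}\right)=\frac12\min_{z\in X}\big[L_z(p)+\dd(z,x)\big]=\frac12L_x(p).
\]
Thus $A(p)=\arg\min_xL_x(p)$. If $x$ minimizes both $z\mapsto L_z(p)$ and $z\mapsto L_z(q)$, it minimizes every mixture of the two. Hence $x\in A(p)\cap A(q)$ implies
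\[
x\in A(\alpha p+(1-\alpha)q)
\quad\text{and}\quad
C_\dd(\alpha p+(1-\alpha)q)=\alpha C_\dd(p)+(1-\alpha)C_\dd(q).
\]
This gives Axioms \ref{a4} and \ref{a5}. Taking $q=\delta_x$ shows that $C_\dd$ satisfies \eqref{eq:hom}, and Axiom \ref{a6} follows. Finally, $y\in A(b_{xy})$ by the triangle inequality, so concavity and \eqref{eq:hom} give
\[
C_\dd(\alpha b_{xy}+(1-\alpha)\delta_z)\geq\alpha C_\dd(b_{xy})=C_\dd(\alpha b_{xy}+(1-\alpha)\delta_y),
\]
which is Axiom \ref{a7}.\qed

\subsection{Proof of Proposition \ref{prop}}

Proportional metrics have proportional indices. Conversely, let $\succi$ satisfy the axioms, and construct $p^*$, $r_t$, and $C$ as in Claim \ref{c1}. Let $\dd'$ be any continuous metric whose index represents $\succi$. By the necessity part above, $C_{\dd'}$ satisfies \eqref{eq:hom}. Since $p\cci r_{C(p)}$,
\[
C_{\dd'}(p)=C_{\dd'}(r_{C(p)})=\kappa\,C(p),\qquad\text{where }\kappa=C_{\dd'}(p^*)>0.
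\]
Hence $\dd'(x,y)=2C_{\dd'}(b_{xy})=2\kappa\,C(b_{xy})$. Every representing metric is therefore a positive multiple of the same function.\qed

\end{document}
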